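\documentclass[12pt,a4paper]{amsproc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand\Wr{\mathbin{\rm wr}}
\newcommand\PGaL{\mathrm{P\Gamma L}}

\title[Pairwise generating sets of symmetric groups]{On pairwise generating sets of symmetric groups of even degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subset of a group $G$ generates $G$ pairwise if any two of its members generate $G$, and the largest size of such a subset is denoted $\omega(G)$. Blackburn and Stringer showed that $\omega(S_n)=2^{n-1}$ for odd $n\ge 17$, while for even $n$ only an asymptotic formula was known. We give an exact formula for $\omega(S_n)$ for every even $n\ge 28$, and deduce that in this range $\omega(S_n)$ equals the covering number precisely when $6$ divides $n$. We also settle the degrees $15$, $18$ and $24$.
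\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite noncyclic group. A subset $X$ of $G$ \textit{generates $G$ pairwise} if $\langle x,y\rangle=G$ for all distinct $x,y\in X$. The largest size of such a subset is denoted $\omega(G)$; it is the clique number of the generating graph of $G$. The \textit{covering number} $\sigma(G)$ is the least number of proper subgroups with union $G$. No proper subgroup contains two members of $X$, so $\omega(G)\le\sigma(G)$. The two numbers have been compared for linear groups \cite{BEGHM}, for soluble groups \cite{LM} and for alternating groups \cite{B,FGG}.

For symmetric groups of odd degree, Mar\'oti \cite{M} proved that $\sigma(S_n)=2^{n-1}$ when $n\ne9$, and Blackburn \cite{B} proved that $\omega(S_n)=2^{n-1}$ when $n$ is large. Stringer \cite{St} extended Blackburn's theorem to all odd $n\ge7$ other than $9$ and $15$. She showed that it fails for $n=9$ and left $n=15$ open.

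Less is known when $n$ is even. Mar\'oti \cite{M} found that $\sigma(S_n)\sim\frac12\binom{n}{n/2}$, and Swartz \cite{Sw} computed $\sigma(S_n)$ exactly for the multiples of $6$ from $18$ on. The best previous result on $\omega(S_n)$ is that of Fumagalli, Garonzi and Mar\'oti \cite{FGM}, who proved that $\omega(S_n)\sim\frac12\binom{n}{n/2}$. Our main theorem gives the exact value.

\begin{thm}\label{thm:main}
Let $n\ge28$ be even and let $q=\lfloor n/3\rfloor$. Then
$$\omega(S_n)=\frac12\binom{n}{n/2}+\sum_{i=0}^{q}\binom ni-e(n),\qquad
e(n)=\begin{cases}
\binom nq&\text{if }n=3q,\\[3pt]
\left\lceil\frac12\binom{n+1}{q}\right\rceil&\text{if }n=3q+1,\\[3pt]
\left\lceil\frac13\binom{n+1}{q-1}\right\rceil&\text{if }n=3q+2.
\end{cases}$$
Moreover, $\omega(S_n)=\sigma(S_n)$ if and only if $6$ divides $n$.
\end{thm}

The formula is false for $n=26$ (Remark \ref{rem:26}), so the bound $28$ cannot be lowered. We also treat three smaller degrees.

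\begin{thm}\label{thm:small}
We have $\omega(S_{15})=2^{14}$, $\omega(S_{18})=36773$ and $\omega(S_{24})=1888233$. In each case $\omega(S_n)=\sigma(S_n)$.
\end{thm}

Together with \cite{B,St}, these results determine $\omega(S_n)$ for all $n\ge27$. We do not determine it for $n=9$ or for the remaining even $n\le26$.

The starting point is an idea of Swartz \cite{Sw}. He selects permutations with at most three cycles that are partitioned among the members of a cover. To any other maximal subgroup $M$ he attaches a number $d(M)$, the sum of the proportions of the parts that lie in $M$, and he shows that the cover is minimal if $d(M)<1$ throughout. We show that the same quantity produces pairwise generating sets: it suffices that the values $d(M)$ sum to at most $1/2$ over the subgroups containing any one selected permutation. When $6\nmid n$ no cover is small enough to match, and we use a fractional cover for the upper bound.

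The strategy of picking one element from each of a list of prescribed sets is Blackburn's. He and the authors of \cite{FGM} use the Lov\'asz local lemma for this, where we use a theorem of Haxell. We build the prescribed sets with Baranyai's theorem, which was used to obtain set partitions without common parts in \cite{CFH}. The results on primitive groups that we quote depend on the classification of finite simple groups.

Throughout, $S_n$ acts on $\Omega=\{1,\dots,n\}$, and $N_j=\binom nj$. Fixed points count as cycles. The \textit{type} of a permutation is the list of its cycle lengths, and the type of a partition of $\Omega$ is the list of the sizes of its parts.

Section \ref{sect:sub} describes the subgroups that contain a permutation with three cycles. Section \ref{sect:lemma} gives the criteria for upper and lower bounds on $\omega(G)$. These are applied to $S_{15}$, $S_{18}$ and $S_{24}$ in Section \ref{sect:small}, and to even degrees $n\ge28$ in Section \ref{sect:large}.

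\section{Subgroups of symmetric groups}\label{sect:sub}

A \textit{splitting} is a partition of $\Omega$ into two nonempty parts, and its \textit{size} is that of the smaller part. A splitting of size $n/2$ is a \textit{bisection}; its stabilizer may interchange the parts. A \textit{$k$-system} is a partition of $\Omega$ into $k$ blocks of equal size, where $3\le k\le n/2$. Every proper subgroup of $S_n$ lies in $A_n$, preserves a splitting, preserves a $k$-system, or is primitive and does not contain $A_n$.

\begin{thm}\label{thm:prim}
Let $H\le S_n$ be primitive and not contain $A_n$.
\begin{itemize}
\item[(i)] {\rm(\cite[Theorem 1.2]{J})} No nontrivial cycle in $H$ fixes three or more points. If $n$ is composite and $H$ contains an $n$-cycle, then $H$ lies in a conjugate of $\PGaL_\nu(Q)$ for some $\nu\ge2$ and prime power $Q$ with $n=(Q^\nu-1)/(Q-1)$.
\item[(ii)] {\rm(\cite{LS})} If a nonidentity element of $H$ moves fewer than $n/3$ points, then $H\le S_m\Wr S_r$ in the product action on $\Delta^r$. Here $m\ge5$, $\Delta$ is the set of $j$-subsets of an $m$-set, $1\le j<m/2$ and $(j,r)\ne(1,1)$.
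\item[(iii)] {\rm(\cite[Corollary 1.2]{M2})} If $n>24$, then $|H|<2^n$.
\end{itemize}
\end{thm}

We call the conjugates of the groups $\PGaL_\nu(Q)$ in (i) \textit{projective}.

For the rest of this section, $n\ge12$ is even. A permutation interchanges the parts of some bisection if and only if all of its cycles have even length. An $n$-cycle preserves exactly one splitting, which is a bisection.

A type $(a,b,c)$ is \textit{admissible} if its entries are not all even, differ from $n/2$, and are less than $2n/3$. A permutation of admissible type is odd and preserves exactly three splittings, one for each cycle, none of which is a bisection. An admissible type is \textit{safe} if $S_n$ is the only primitive group containing a permutation of that type.

\begin{lem}\label{lem:safe}
An admissible type $(a,b,c)$ is safe if either
\begin{itemize}
\item[(i)] some entry greater than $1$ is coprime to the other two, or
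\item[(ii)] $a<n/3$ and $a\nmid bc$.
\end{itemize}
\end{lem}

\begin{proof}
Suppose that $g$ has this type and lies in a primitive group $H\ne S_n$. As $g$ is odd, $H$ does not contain $A_n$. In case (i), a power of $g$ is a nontrivial cycle fixing more than $n/3$ points, contrary to Theorem \ref{thm:prim}(i). In case (ii), $g^{bc}$ moves exactly $a$ points, so $H$ is as in Theorem \ref{thm:prim}(ii).

Let $r=1$. An element of $S_m$ with $s$ cycles has at least $(m-s)/2+\binom s2\ge(m-1)/2$ cycles on $2$-subsets, and by \cite{LW} it has at least as many on $j$-subsets. Hence $m\le7$ and $n\in\{10,15,21,35\}$, which is excluded.

Let $r\ge2$. Then $|\Delta|$ is even and at least $6$. If $g$ permutes the coordinates intransitively, then $\Omega$ is a product of two $\langle g\rangle$-sets of even size. Since $g$ has only three cycles, it is transitive on one of the factors, and so all its cycles have even length. This is a contradiction.

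We may therefore assume that $g$ maps $(x_1,\dots,x_r)$ to $(x_2,\dots,x_r,h(x_1))$ for some permutation $h$ of $\Delta$. If $Z$ is a cycle of $h$, then the cycles of $g$ on $Z^r$ have length at most $r|Z|$. If $Z=\Delta$, this gives $|\Delta|^{r-1}\le3r$, so $r=2$, $|\Delta|=6$ and $g$ has type $(12,12,12)$, which is not admissible. If $Z\ne\Delta$, then the number of coordinates lying in $Z$ is $g$-invariant and takes $r+1$ values. Thus $r=2$ and $g$ is transitive on $Z^2$, whence $|Z|\le2$. So $h$ has at least three cycles, and $g$ has more than three, a final contradiction.
\end{proof}

We turn to imprimitive groups. For $j\mid z$, let $P(z,j)$ be the number of partitions of a $z$-set into $j$ blocks of size $s=z/j$. Then
\begin{equation}\label{eq:P}
P(z,j)\ge (j!)^{s-1}\qquad\text{and}\qquad P(z,j)\ge j^{z-j}s^{-j/2}.
\end{equation}
The first bound follows from $P(z,j)=\prod_{i=1}^j\binom{is-1}{s-1}$. The second is trivial for $s=1$. For $s\ge2$ it follows from $P(z,j)=z!/(j!\,s!^j)$ and the inequalities $\sqrt{2\pi x}\,(x/e)^x\le x!\le e\sqrt x\,(x/e)^x$.

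A \textit{triple} is a partition of $\Omega$ of admissible type. For a triple $\tau$, let $\Pi(\tau)$ be the set of permutations whose cycles are the parts of $\tau$.

\begin{lem}\label{lem:blocks}
Let $\tau$ be a triple of type $(a,b,c)$, and let $M$ be the stabilizer of a $k$-system with blocks of size $m$. Suppose that $g\in M\cap\Pi(\tau)$, and put $\pi=|M\cap\Pi(\tau)|/|\Pi(\tau)|$. Then one of the following holds.
\begin{itemize}
\item[(I)] Every block meets all three parts, $k$ divides $a$, $b$ and $c$, and
$$\pi^{-1}=P(a,k)P(b,k)P(c,k)\,(k-1)!^2.$$
\item[(II)] One part is a union of $k_1$ blocks, and the other two parts meet each of the remaining $k_2=k-k_1$ blocks. Here $k_2\ge3$ is odd and divides the sizes $y,z$ of these two parts, and
$$\pi^{-1}=P(mk_1,k_1)P(y,k_2)P(z,k_2)\,(k_2-1)!.$$
\item[(III)] Every part is a union of blocks, $m$ divides $a$, $b$ and $c$, and
$$\pi^{-1}=P(a,a/m)P(b,b/m)P(c,c/m).$$
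\end{itemize}
The permutation $g$ preserves at most $k^2$ $k$-systems of kind {\rm(I)}, at most $k_2$ of kind {\rm(II)} for each choice of the distinguished part, and at most one of kind {\rm(III)}.
\end{lem}

\begin{proof}
The cases correspond to $g$ having one, two or three cycles on the set of blocks. The length of a cycle of $g$ is a multiple of the number of blocks that it meets. In (II), if $k_2$ were even then $y$, $z$ and $n-y-z$ would all be even. If $k_2=1$, then $m=y+z>n/3$, contrary to $k\ge3$.

For $j\mid z$, a $z$-cycle preserves exactly one partition of its points into $j$ equal blocks. So a random $z$-cycle preserves a given such partition with probability $1/P(z,j)$, and it then induces a uniformly random $j$-cycle on the blocks. Cycles of $g$ that meet the same blocks must induce the same permutation of them. This gives the values of $\pi$. Finally, two cycles that share $j$ blocks can be aligned in $j$ ways, and three cycles in $j^2$ ways.
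\end{proof}

\section{A sufficient condition for a pairwise generating set to be largest}\label{sect:lemma}

Our upper bounds come from weighted covers.

\begin{lem}\label{lem:weights}
Give each proper subgroup $M$ of $G$ a weight $w(M)\ge0$. If $\sum_{M\ni g}w(M)\ge1$ for all $g\in G$, then $\omega(G)\le\sum_Mw(M)$.
\end{lem}

\begin{proof}
Sum the hypothesis over the elements of a pairwise generating set. Each $M$ is counted at most once.
\end{proof}

For lower bounds, let $\Pi_1,\dots,\Pi_N$ be disjoint nonempty subsets of $G$, called \textit{cells}, with union $\Pi$. For $M\le G$ put
$$d(M)=\sum_{i=1}^N\frac{|M\cap\Pi_i|}{|\Pi_i|}.$$
When the cells are the intersections of $\Pi$ with the members of a cover, this is the quantity used in \cite{Sw}.

\begin{lem}\label{lem:key}
Let $\mathcal H$ be a set of subgroups of $G$ such that any two elements of different cells either generate $G$ or lie in a common member of $\mathcal H$. Suppose that
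\begin{equation}\label{eq:key}
\sum_{g\in M\in\mathcal H}d(M)\le\frac12\qquad\text{for all }g\in\Pi.
\end{equation}
Then there is a pairwise generating set with one element in each cell.
\end{lem}

\begin{proof}
Haxell's theorem \cite{H} states that if the vertices of a graph of maximum degree at most $D\ge1$ are partitioned into classes of size at least $2D$, then some independent set meets every class.

Let $L$ be an even common multiple of the $|\Pi_i|$. Replace each element of $\Pi_i$ by $L/|\Pi_i|$ copies, obtaining $N$ classes of size $L$. Join two copies in different classes if the corresponding elements do not generate $G$. The elements of $M$ have $L\,d(M)$ copies in all, so every degree is at most $L/2$ by \eqref{eq:key}. Now apply Haxell's theorem.
\end{proof}

For the rest of this section, $n\ge12$ is even. A triple \textit{uses} the three splittings that separate one of its parts from the other two. A \textit{packing} is a set of triples in which no splitting is used twice. In particular, a set is a part of at most one triple of a packing.

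Let $\mathcal T$ be a packing of triples of safe types. Suppose that some unused splitting has parts of coprime odd sizes greater than $1$. We take the following cells:
\begin{itemize}
\item the sets $\Pi(\tau)$ for $\tau\in\mathcal T$;
\item for each bisection, the set of $n$-cycles preserving it;
\item the set of permutations whose two cycles are the parts of the chosen unused splitting.
\end{itemize}
Let $\mathcal H$ consist of the projective groups and the stabilizers of all $k$-systems.

\begin{lem}\label{lem:reduce}
If \eqref{eq:key} holds for these cells, then $\omega(S_n)\ge1+\frac12N_{n/2}+|\mathcal T|$. Furthermore:
\begin{itemize}
\item[(i)] The last cell meets no member of $\mathcal H$.
\item[(ii)] An $n$-cycle preserves exactly one $k$-system for each relevant $k\mid n$. The $n$-cycles contribute $P(n,2)/P(n,k)$ to $d(M)$ when $M$ is the stabilizer of a $k$-system.
\item[(iii)] The only elements of $\Pi$ in projective groups are $n$-cycles. The conjugates of $\PGaL_\nu(Q)$ contribute at most $n\,|\PGaL_\nu(Q)|/\bigl((n/2)!\,(n/2-1)!\bigr)$ to the sum in \eqref{eq:key}.
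\end{itemize}
\end{lem}

\begin{proof}
Let $g$ lie in the last cell. If $g$ preserved a $k$-system, then either $k$ or the block size would divide both of its cycle lengths. Also, a power of $g$ is a nontrivial cycle fixing at least three points. This proves (i), and shows that every primitive group containing $g$ contains $A_n$.

Only the last cell meets $A_n$, and no splitting is preserved by elements of two different cells. So if elements of different cells generate a proper subgroup, that subgroup either preserves a $k$-system or is primitive and does not contain $A_n$. In the second case both elements are $n$-cycles, and they lie in a projective group by Theorem \ref{thm:prim}(i). Hence Lemma \ref{lem:key} applies.

Each cell of $n$-cycles has $(n-1)!/P(n,2)=(n/2)!\,(n/2-1)!$ elements, and the stabilizer of a $k$-system contains $(n-1)!/P(n,k)$ $n$-cycles. This gives (ii). For (iii), note that an $n$-cycle lies in at most $n$ conjugates of any subgroup, because its centralizer has order $n$.
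\end{proof}

It remains to construct packings. A family of subsets of $\Omega$ is \textit{almost regular} if the numbers of its members through any two points differ by at most $1$. We use Baranyai's theorem \cite{Ba} in the following general form (see also \cite{BS}). Let $(a_{jc})$ be a matrix of nonnegative integers in which row $j$ has sum $N_j$. Then the $j$-subsets of $\Omega$ can be partitioned into families $E_{jc}$ with $|E_{jc}|=a_{jc}$ so that $\bigcup_jE_{jc}$ is almost regular for every column $c$.

\begin{lem}\label{lem:baranyai}
Take a list of admissible types, with repetitions allowed, whose entries are all less than $n/2$. Suppose that each $j$ occurs $L_j\le N_j$ times as an entry. Then there is a packing with this list of types which has the following property. If $a\in\{1,2\}$, $a+b<n/2$ and $|A|=a$, then at least
$$\rho(a,b)=(N_b-L_b)\Bigl(1-\frac{ab}n\Bigr)-L_{a+b}\,\frac{a+b}n-3$$
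of the $b$-subsets $B$ of $\Omega\setminus A$ are such that neither $B$ nor $A\cup B$ is a part of a triple.
\end{lem}

\begin{proof}
Use one column for each type in the list, and for each $j$ one further column whose only nonzero entry is $N_j-L_j$ in row $j$. An almost regular family whose sizes sum to $n$ is a partition of $\Omega$. We thus obtain triples whose parts are distinct and smaller than $n/2$, and these form a packing.

The $j$-sets that are not parts form an almost regular family, and hence so do those that are parts. Therefore at most $a\bigl((N_b-L_b)b/n+1\bigr)$ of the $b$-sets that are not parts meet $A$, and at most $L_{a+b}(a+b)/n+1$ parts of size $a+b$ contain $A$.
\end{proof}

The last property lets us add triples of type $(a,b,n-a-b)$ one at a time, one for each $a$-set, provided that this type is admissible, $L_a=0$, $b>2$ and $\rho(a,b)>n(n+1)$. Indeed, there are only $n(n+1)/2$ sets of size $1$ or $2$, and each triple added earlier rules out at most two choices of $B$. We call this \textit{extending by the type $(a,b,n-a-b)$}.

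\section{Small values of $n$}\label{sect:small}

In this section we prove Theorem \ref{thm:small}. For $n=18$ and $n=24$ we use the types chosen in \cite{Sw}.

\subsection{The symmetric group $S_{15}$}

\begin{thm}\label{thm:15}
We have $\omega(S_{15})=\sigma(S_{15})=2^{14}$.
\end{thm}

\begin{proof}
The group $A_{15}$ and the stabilizers of the $2^{14}-1$ splittings cover $S_{15}$. Take one cell consisting of all $15$-cycles and, for each splitting, one consisting of the permutations whose two cycles are its parts. Elements of different cells generate a transitive group containing an odd permutation. Every primitive group of degree $15$ other than $S_{15}$ lies in $A_{15}$, by the list in \cite[Appendix B]{DM}. So we may take $\mathcal H$ to consist of the stabilizers of the $3$-systems and $5$-systems.

Only the following elements of $\Pi$ preserve such a system.
$$\begin{array}{l|cccc}
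\text{type}&(15)&(3,12)&(6,9)&(5,10)\\\hline
\text{number of cells}&1&455&5005&3003\\
\text{$3$-systems preserved}&1&3&3&1\\
\text{$5$-systems preserved}&1&1&1&5
\end{array}$$
Conjugation permutes the cells, so $d(M)$ has a constant value $d_k$ on the stabilizers of $k$-systems. Double counting gives
$$d_3=\frac{19384}{P(15,3)}=\frac{19384}{126126}<0.154,\qquad d_5=\frac{20476}{P(15,5)}=\frac{20476}{1401400}<0.015.$$
The sum in \eqref{eq:key} is at most $\max\{3d_3+d_5,\,d_3+5d_5\}<0.48$, and Lemma \ref{lem:key} applies.
\end{proof}

\subsection{The symmetric group $S_{18}$}

By \cite{Sw},
$$\sigma(S_{18})=\tfrac12N_9+1+N_1+N_3+N_4+N_5=36773.$$
(The arXiv version of \cite{Sw} prints $36772$ for this sum.)

\begin{thm}\label{thm:18}
We have $\omega(S_{18})=36773$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem:baranyai} to the types $(3,7,8)$, $(4,7,7)$ and $(5,6,7)$, listed $N_3$, $N_4$ and $N_5$ times. This is possible because
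$$L_6=8568<N_6,\qquad L_7=15504<N_7=31824,\qquad L_8=816<N_8.$$
Since $\rho(1,7)>9000$, we can extend by the type $(1,7,10)$, and a splitting of size $7$ remains unused. All four types are safe by Lemma \ref{lem:safe}(i).

By Lemma \ref{lem:blocks}, the only one of these types that preserves a $k$-system is $(4,7,7)$. It has $k=9$, and each such permutation preserves $7$ systems. For a given $9$-system, the part of size $4$ is a union of two blocks, so its stabilizer satisfies
$$d(M)\le\frac{P(18,2)}{P(18,9)}+\frac{\binom92}{P(4,2)\,6!}<0.018.$$
For $k=3$ and $k=6$ we have $d(M)=P(18,2)/P(18,k)<0.009$. The projective groups have order $4896$ and contribute less than $0.001$. The sum in \eqref{eq:key} is thus less than $0.13$, and Lemma \ref{lem:reduce} gives $\omega(S_{18})\ge36773$.
\end{proof}

\subsection{The symmetric group $S_{24}$}

By \cite{Sw}, $\sigma(S_{24})=\frac12N_{12}+\sum_{i=0}^7N_i=1888233$.

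\begin{thm}\label{thm:24}
We have $\omega(S_{24})=1888233$.
\end{thm}

\begin{proof}
List each of the types
$$(2,11,11),\ (3,10,11),\ (4,9,11),\ (5,9,10),\ (6,9,9),\ (7,8,9)$$
$N_i$ times, where $i$ is its first entry. Then $L_8,\dots,L_{11}$ are $346104$, $668426$, $44528$ and $13202$, each less than the corresponding $N_j$. Since $\rho(1,10)>10^6$, we can extend by the type $(1,10,13)$, and a splitting of size $11$ remains unused. The type $(6,9,9)$ is safe by Lemma \ref{lem:safe}(ii), and the others by Lemma \ref{lem:safe}(i).

The table lists every case of Lemma \ref{lem:blocks} that occurs. In each row, the last column is the number of possibilities for one part of the triple, multiplied by $\pi$.
$$\begin{array}{c|c|c|c|l}
\text{type}&k&\text{kind}&\text{systems preserved}&\text{contribution to $d(M)$ at most}\\\hline
(6,9,9)&3&\text{I}&9&\binom82^3/(15\cdot280^2\cdot4)\\
(6,9,9)&4&\text{II}&3&4/(280^2\cdot2)\\
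(6,9,9)&8&\text{III}&1&\binom82/(10\cdot280^2)\\
(5,9,10)&8&\text{II}&5&\binom83/(280\cdot945\cdot4!)\\
(6,9,9)&12&\text{II}&9&\binom{12}3/(15\cdot8!)\\
(2,11,11)&12&\text{II}&11&12/10!
\end{array}$$
The $24$-cycles add less than $0.001$ for $k=3$ and less than $0.0001$ for $k>3$. Hence $d(M)<0.006$ for $k=3$ and $d(M)<0.001$ for $k>3$. The projective groups have order $12144$ and contribute less than $0.001$. The sum in \eqref{eq:key} is less than $0.07$, and Lemma \ref{lem:reduce} completes the proof.
\end{proof}

Theorem \ref{thm:small} is the combination of Theorems \ref{thm:15}, \ref{thm:18} and \ref{thm:24}.

\section{Large values of $n$}\label{sect:large}

Let $n\ge28$ be even, let $q=\lfloor n/3\rfloor$, and write $W(n)$ for the value claimed in Theorem \ref{thm:main}. Define $t$, $f$ and $\ell$ as follows.
$$\begin{array}{c|c|ccc}
n&q&t&f&\ell\\\hline
3q&\text{even},\ q\ge10&q-1&q&3\\
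3q+1&\text{odd},\ q\ge9&q-2&q+1&5\\
3q+2&\text{even},\ q\ge10&q-3&q+2&7
\end{array}$$
In all cases $t\ge7$ is odd, $f\ge n/3$ is even, and
$$n=t+2f+1,\qquad \ell=f-t+2,\qquad f+3<n/2.$$
We will often use that $N_{j-1}<N_j/2$ for $1\le j\le q$.

\begin{lem}\label{lem:upper}
We have $\omega(S_n)\le W(n)$. If $n=3q$, then $\sigma(S_n)\le W(n)$.
\end{lem}

\begin{proof}
Give weight $1$ to $A_n$ and to the stabilizer of each bisection. Give weight $w_j$ to the stabilizer of each splitting of size $j<n/2$, where $w_j=1$ for $j\le t$ and
\begin{align*}
w_{q-1}=w_q=\tfrac12&\qquad\text{if }n=3q+1,\\
w_{q-2}=w_{q-1}=\tfrac23,\quad w_q=w_{q+1}=\tfrac13&\qquad\text{if }n=3q+2.
\end{align*}
All other weights are $0$.

A permutation receives weight at least $1$ if it is even, if all its cycles have even length, or if it has a cycle of length at most $t$. Any other permutation has an odd number of cycles, and this number is $3$ because $5(t+1)>n$. If $n=3q$ there is no such permutation, since $(q,q,q)$ has only even entries. If $n=3q+1$, its type is $(q-1,q,q+2)$ or $(q,q,q+1)$. If $n=3q+2$, its type is one of
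\begin{gather*}
(q-2,q-1,q+5),\quad(q-2,q+1,q+3),\quad(q-1,q-1,q+4),\\
(q-1,q,q+3),\quad(q-1,q+1,q+2),\quad(q,q+1,q+1).
\end{gather*}
In every case the weights of the cycles sum to at least $1$.

The integer part of the total weight is $W(n)$. To see this, use $N_{j-1}+N_j=\binom{n+1}j$, and note that $N_{q+1}=2N_q$ when $n=3q+2$. Lemma \ref{lem:weights} gives the first claim. If $n=3q$, the subgroups of weight $1$ form a cover.
\end{proof}

\begin{rem}\label{rem:26}
The same weights are valid for $n=26$, and there $w_2$ can be lowered to $2/3$. Indeed, suppose that an odd permutation has a $2$-cycle. Either it has another cycle of length at most $9$, which has weight at least $1/3$, or its type is $(2,10,14)$, $(2,11,13)$ or $(2,12,12)$, and it preserves a bisection. Hence $\omega(S_{26})<W(26)$.
\end{rem}

For the lower bound we use the following types.

\begin{itemize}
\item[(T1)] If $n=3q+1$, take $(q-1,q,q+2)$ with multiplicity $N_{q-1}$ and $(q,q,q+1)$ with multiplicity $\lfloor(N_q-N_{q-1})/2\rfloor$. If $n=3q+2$, take
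$$\begin{array}{llll}
(q-2,q+1,q+3)&N_{q-2}\text{ times},\quad&(q-1,q,q+3)&e(n)\text{ times},\\
(q-1,q+1,q+2)&N_{q-1}-e(n)\text{ times},\quad&(q,q+1,q+1)&N_q-e(n)\text{ times}.
\end{array}$$
All these multiplicities are positive. If $n=3q$, take nothing.
\item[(T2)] For $3\le i\le t$, take $(i,b_i,c_i)$ with multiplicity $N_i$, where $b_i+c_i=n-i$ and $\delta_i=c_i-b_i$ is chosen as follows.
\begin{itemize}
\item For odd $i$, let $\delta_i=3$ if $3<i<t$ and $i\mid n^2-1$, and let $\delta_i=1$ otherwise.
\item For even $i$ with $(n-i)/2$ even, let $\delta_i=2$.
\item For even $i$ with $(n-i)/2$ odd, let $\delta_i=0$ if $i\in\{4,t-1\}$, and let $\delta_i=4$ otherwise.
\end{itemize}
\item[(T3)] Take $(2,f+1,n-f-3)$ with multiplicity $N_2$, and $(1,b_1,n-1-b_1)$ with multiplicity $N_1$. Here $b_1=f+1$, except that $b_1=f+2$ if $n=3q+1$ and $3\mid f+1$.
\end{itemize}

In (T2) we have $\delta_i\le i-2$, so $c_i<n/2$. Also $b_i=f+(t-i+1-\delta_i)/2\ge f$, and equality is possible only for $i=t$ and $i=t-2$. The types for $i=t$ and $i=t-1$ are $(t,f,f+1)$ and $(t-1,f+1,f+1)$. For even $i$, both $b_i$ and $c_i$ are odd. It follows that all the types above are admissible.

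\begin{lem}\label{lem:types}
Every type in {\rm(T1)--(T3)} is safe. Its entries have greatest common divisor $1$, with the possible exception of $(t-1,f+1,f+1)$, where the greatest common divisor is $1$ or $\ell$.
\end{lem}

\begin{proof}
In (T1), three of the types have an even first entry less than $n/3$ and two odd entries, so Lemma \ref{lem:safe}(ii) applies. In $(q,q,q+1)$, $(q-1,q,q+3)$ and $(q-1,q+1,q+2)$, the entries $q+1$, $q-1$ and $q+1$ respectively are coprime to the other two. Each type in (T1) has two coprime entries.

In (T3), the entry $2$ is coprime to the other two. Also $b_1$ is coprime to $n-1$. Indeed, $n-1$ equals $3(f+1)-4$, $3(f+1)-6$ or $3(f+1)-8$ in the three cases, and $f+1$ is odd; when $b_1=f+2$ we have $n-1=3b_1-9$ and $3\nmid b_1$. So Lemma \ref{lem:safe}(i) applies to both types.

Consider (T2). If $i$ is even, then $i\nmid b_ic_i$. If $i=3$, then one of the consecutive integers $b_3,c_3$ is coprime to the other two entries. If $i$ is odd and $3<i<t$, then $4b_ic_i\equiv n^2-\delta_i^2\not\equiv0\pmod i$ by the choice of $\delta_i$. If $i=t$, then $f(f+1)$ is congruent to $2$, $12$ or $30$ modulo $t$, so $t\nmid f(f+1)$ unless $t=15$ and $n=56$. Lemma \ref{lem:safe} therefore covers every case except $(15,20,21)$. A primitive group of degree $56$ not containing $A_{56}$ is almost simple with socle $A_8$ or $\mathrm{PSL}_3(4)$ \cite[Appendix B]{DM}, and has no element of order $420$. So this type is safe too.

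If $\delta_i\in\{1,2,4\}$, then $b_i$ and $c_i$ are coprime. If $\delta_i=3$, then $i$ is coprime to $n$. If $\delta_i=0$, then either $i=4$ and $b_i$ is odd, or $i=t-1$ and $b_i-i$ is the prime $\ell$.
\end{proof}

\begin{lem}\label{lem:packing}
There is a packing $\mathcal T$ with the types and multiplicities in {\rm(T1)--(T3)}, and $1+\frac12N_{n/2}+|\mathcal T|=W(n)$. It leaves at least two splittings of size $j$ unused whenever $f<j<n/2$, and also for $j=f$ if $3\nmid n$.
\end{lem}

\begin{proof}
We apply Lemma \ref{lem:baranyai} to (T1) and (T2). The inequality $L_j\le N_j$ for $j<f$ is immediate from the multiplicities, except when $n=3q+2$ and $j=q+1$. In that case
$$L_{q+1}=2N_q+N_{q-1}+N_{q-2}-3e(n)\le2N_q=N_{q+1}.$$

Put $u=N_t$, so that $u\ge N_7>n^4$, and let $j\ge f$. At most one type in (T2) has two entries equal to $j$, and its first entry is less than $t$. So (T2) contributes less than $2u+u/2=5u/2$ to $L_j$. It contributes less than $5u/4$ to $L_f$. The types in (T1), and those in (T2) with $i\ge t-1$, have no entry larger than $f+1$. Hence
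$$L_j<u/2+N_4<5u/8\qquad\text{for }j\ge f+2.$$

Let $n=3q$. Then $N_f>2u>L_f$. For $f<j<n/2$ we have $N_j\ge\frac{2q}{q+1}N_q>\frac{40}{11}u$, so $N_j-L_j>\frac{25}{22}u$. Both types $(a,b,n-a-b)$ in (T3) satisfy $1-ab/n\ge\frac4{15}$ and $(a+b)/n\le\frac{13}{30}$. Therefore
$$\rho(a,b)>\Bigl(\frac{25}{22}\cdot\frac4{15}-\frac58\cdot\frac{13}{30}\Bigr)u-3>0.03u-3.$$

Let $3\nmid n$ and $f\le j<n/2$. Then $u<N_q/4$, and (T1) contributes less than $3N_q/4$ to $L_j$. As $N_j\ge N_{q+1}\ge1.9N_q$, we obtain
$$N_j-L_j>\bigl(1.9-\tfrac34-\tfrac58\bigr)N_q>2.1u.$$
Both types in (T3) satisfy $1-ab/n\ge\frac3{16}$ and $(a+b)/n<\frac12$, so $\rho(a,b)>0.08u-3$.

In every case $\rho(a,b)>n(n+1)$, and we can extend by the types in (T3). This uses at most $n(n+1)<u-2$ further splittings of size greater than $2$, which proves the last claim. Adding the multiplicities gives $|\mathcal T|=\sum_{i=1}^qN_i-e(n)$.
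\end{proof}

One of $n/2-1$ and $n/2-2$ is odd, and it is coprime to its difference from $n$. An unused splitting of that size supplies the last cell for Lemma \ref{lem:reduce}.

\begin{lem}\label{lem:d}
Condition \eqref{eq:key} holds for the cells obtained from $\mathcal T$.
\end{lem}

\begin{proof}
Let $M$ be the stabilizer of a $k$-system with blocks of size $m$. By Lemma \ref{lem:blocks}, an element of $\Pi$ preserves at most $3k$ $k$-systems, apart from those of kind (I). We estimate the contributions to $d(M)$ separately.

\smallskip
\noindent\textit{The $n$-cycles.} These contribute $C_k=P(n,2)/P(n,k)$. We have $P(n,2)\le2^n/\sqrt{2\pi n}<2^n/13$, and by \eqref{eq:P},
$$P(n,k)\ge\bigl(k^{1-1/m}\,m^{-1/(2m)}\bigr)^n.$$
If $k=3$, then $m\ge10$ and $P(n,3)>2.39^n$. If $k\ge4$, then $km\ge28$ gives $k^{1-1/m}\ge4^{6/7}$. Since $m^{1/(2m)}<1.21$, we get
\begin{equation}\label{eq:27}
P(n,k)>2.7^n\qquad(k\ge4).
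\end{equation}
Consequently
\begin{equation}\label{eq:C}
\sum_k3kC_k\le\frac9{13}\Bigl(\frac2{2.39}\Bigr)^{30}+\frac{3n(n+2)}{8\cdot13}\Bigl(\frac2{2.7}\Bigr)^n<0.01.
\end{equation}

\smallskip
\noindent\textit{Kind} (II). A triple of $\mathcal T$ is determined by any one of its parts, so at most $\binom k{k_2}$ triples contribute for each $k_2$. For each of them, $\pi\le k_2/(k_1!\,k_2!)^{m-1}$ by \eqref{eq:P}. The contribution is therefore at most
$$D_k=\sum_{\substack{3\le j<k\\ j\text{ odd}}}\binom kj\frac{j}{\bigl(j!\,(k-j)!\bigr)^{m-1}}.$$
If $m=2$, then $k\ge14$ and
$$3kD_k\le\frac{3k}{k!}\sum_jj\binom kj^2=\frac{3k^2}{2\,k!}\binom{2k}k<0.14,$$
since the last expression decreases with $k$.

If $m\ge3$, then $D_3=0$, and for $k\ge4$ we have $3kD_k\le3k^22^{k-1}/v_k^{m-1}$. Here $v_4=6$ and $v_k=\lfloor k/2\rfloor!\,\lceil k/2\rceil!$ for $k\ge5$. Using $m\ge28/k$, we obtain the following bounds.
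$$\begin{array}{c|ccccccc}
k&4&5&6&7&8&9&10\\\hline
m\ge&7&6&5&4&4&4&3\\
3kD_k<&0.0083&0.0049&0.0021&0.0032&0.0002&0.0001&0.0008
\end{array}$$
Beyond $k=10$, the bound with $m=3$ drops by a factor of more than $10$ at each step. Hence
\begin{equation}\label{eq:D}
\sum_{k\le n/3}3kD_k<0.02\qquad\text{and}\qquad\sum_k3kD_k<0.16.
\end{equation}

\smallskip
\noindent\textit{Kinds} (I) \textit{and} (III). By Lemma \ref{lem:types}, these occur only for the type $(t-1,f+1,f+1)$, and only if $\ell\mid f+1$. This forces $n\ge42$, $n\ge40$ or $n\ge56$ for $\ell=3$, $5$ or $7$ respectively.

For kind (III) we have $m=\ell$. The parts consist of $s$, $s+1$ and $s+1$ blocks, where $s\ge2$, and $s\ge4$ if $\ell=3$. Thus $k=3s+2$, and $3k$ times the contribution is at most
$$\frac{3k\,2^k}{\bigl(s!\,(s+1)!^2\bigr)^{\ell-1}}<0.001.$$

For kind (I) we have $k=\ell$. The number of triples of this type is
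$$N_{t-1}<N_q/4\le(3/2^{2/3})^n/4<1.89^n/4.$$
By \eqref{eq:P} and the inequality of arithmetic and geometric means,
$$\pi\le\ell^{3\ell-n}\,(n/3\ell)^{3\ell/2}/(\ell-1)!^2.$$
An element of $\Pi$ preserves at most $\ell^2+3\ell$ $\ell$-systems. So these contributions add at most
$$\frac{(\ell^2+3\ell)\,\ell^{3\ell}}{4\,(\ell-1)!^2}\Bigl(\frac n{3\ell}\Bigr)^{3\ell/2}\Bigl(\frac{1.89}\ell\Bigr)^n$$
to the sum in \eqref{eq:key}. This decreases with $n$ in the relevant range. It is less than $0.09$ for $(\ell,n)=(3,42)$, and less than $0.001$ for $(5,40)$ and $(7,56)$. The $\ell^2$ systems of kind (I) also add $\ell^2(C_\ell+D_\ell)$, which is less than $\frac73(0.01+0.02)=0.07$ by \eqref{eq:C} and \eqref{eq:D}.

\smallskip
\noindent\textit{Projective groups.} There are fewer than $n$ pairs $(\nu,Q)$. By Theorem \ref{thm:prim}(iii) and Lemma \ref{lem:reduce}(iii), these groups add at most $n^22^n/\bigl((n/2)!\,(n/2-1)!\bigr)<0.001$.

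\smallskip
Altogether, the sum in \eqref{eq:key} is less than $0.01+0.16+0.001+0.09+0.07+0.001<1/2$.
\end{proof}

By Lemmas \ref{lem:reduce}, \ref{lem:packing} and \ref{lem:d}, there is a pairwise generating set $X$ of size $W(n)$ with one element in each cell.

\begin{lem}\label{lem:strict}
If $3\nmid n$, then $\sigma(S_n)>W(n)$.
\end{lem}

\begin{proof}
Otherwise $S_n$ has a cover $\mathcal C$ by $|X|$ maximal subgroups. Every conjugate of $X$ generates $S_n$ pairwise, so each member of $\mathcal C$ contains exactly one of its elements, and each of its elements lies in exactly one member of $\mathcal C$. It follows that:
\begin{itemize}
\item[(a)] every conjugate of a member of $\mathcal C$ meets $X$;
\item[(b)] every permutation of a type in (T1) lies in exactly one member of $\mathcal C$.
\end{itemize}

By (a) and Lemma \ref{lem:packing}, $\mathcal C$ contains no stabilizer of a splitting of size $j$ with $f\le j<n/2$. Nor does it contain the stabilizer of a $k$-system. Indeed $k\ge4$, so there are more than $2.7^n>n^22^n$ such systems by \eqref{eq:27}, while each of the fewer than $2^n$ elements of $X$ preserves at most $n^2$ of them.

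Call a set of size less than $f$ \textit{marked} if its stabilizer belongs to $\mathcal C$. The types in (T1) are safe, so (b) says that every partition of such a type has exactly one marked part.

If $n=3q+1$, the type $(q,q,q+1)$ shows that exactly one of any two disjoint $q$-sets is marked. Three pairwise disjoint $q$-sets then give a contradiction.

Let $n=3q+2$. The type $(q-1,q,q+3)$ shows that exactly one member of any disjoint pair consisting of a $(q-1)$-set and a $q$-set is marked. Two $(q-1)$-sets that differ in one element are both disjoint from some $q$-set, so either all $(q-1)$-sets are marked or none is. Now use the type $(q-1,q+1,q+2)$ as well. In the first case no set of size $q$ or $q+1$ is marked, and in the second case all of them are. In neither case does a partition of type $(q,q+1,q+1)$ have exactly one marked part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
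The set $X$ and Lemma \ref{lem:upper} give $\omega(S_n)=W(n)$. If $6\mid n$, then $W(n)=\omega(S_n)\le\sigma(S_n)\le W(n)$, in agreement with the value of $\sigma(S_n)$ found in \cite{Sw}. If $6\nmid n$, then $\omega(S_n)<\sigma(S_n)$ by Lemma \ref{lem:strict}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} Zs. Baranyai, On the factorization of the complete uniform hypergraph, in \textit{Infinite and Finite Sets}, Colloq. Math. Soc. J\'anos Bolyai 10, North-Holland, 1975, 91--108.

\bibitem{B} S. R. Blackburn, Sets of permutations that generate the symmetric group pairwise, \textit{J. Combin. Theory Ser. A} 113 (2006), 1572--1581.

\bibitem{BEGHM} J. R. Britnell, A. Evseev, R. M. Guralnick, P. E. Holmes and A. Mar\'oti, Sets of elements that pairwise generate a linear group, \textit{J. Combin. Theory Ser. A} 115 (2008), 442--465.

\bibitem{BS} A. E. Brouwer and A. Schrijver, Uniform hypergraphs, in \textit{Packing and Covering in Combinatorics}, Math. Centre Tracts 106, 1979, 39--73.

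\bibitem{CFH} C. J. Colbourn, B. Fan and D. Horsley, Disjoint spread systems and fault location, \textit{SIAM J. Discrete Math.} 30 (2016), 2011--2026.

\bibitem{DM} J. D. Dixon and B. Mortimer, \textit{Permutation Groups}, Graduate Texts in Mathematics 163, Springer, 1996.

\bibitem{FGG} F. Fumagalli, M. Garonzi and P. Gheri, On the maximal number of elements pairwise generating the finite alternating group, arXiv:2206.11388.

\bibitem{FGM} F. Fumagalli, M. Garonzi and A. Mar\'oti, On the maximal number of elements pairwise generating the symmetric group of even degree, \textit{Discrete Math.} 345 (2022), 112776.

\bibitem{H} P. E. Haxell, A note on vertex list colouring, \textit{Combin. Probab. Comput.} 10 (2001), 345--347.

\bibitem{J} G. A. Jones, Primitive permutation groups containing a cycle, \textit{Bull. Aust. Math. Soc.} 89 (2014), 159--165.

\bibitem{LS} M. W. Liebeck and J. Saxl, Minimal degrees of primitive permutation groups, with an application to monodromy groups of covers of Riemann surfaces, \textit{Proc. London Math. Soc.} (3) 63 (1991), 266--314.

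\bibitem{LW} D. Livingstone and A. Wagner, Transitivity of finite permutation groups on unordered sets, \textit{Math. Z.} 90 (1965), 393--403.

\bibitem{LM} A. Lucchini and A. Mar\'oti, On the clique number of the generating graph of a finite group, \textit{Proc. Amer. Math. Soc.} 137 (2009), 3207--3217.

\bibitem{M2} A. Mar\'oti, On the orders of primitive groups, \textit{J. Algebra} 258 (2002), 631--640.

\bibitem{M} A. Mar\'oti, Covering the symmetric groups with proper subgroups, \textit{J. Combin. Theory Ser. A} 110 (2005), 97--111.

\bibitem{St} L. Stringer, \textit{Pairwise generating sets for the symmetric and alternating groups}, PhD thesis, Royal Holloway, University of London, 2008.

\bibitem{Sw} E. Swartz, On the covering number of symmetric groups of even degree, arXiv:1410.7524; published as On the covering number of symmetric groups having degree divisible by six, \textit{Discrete Math.} 339 (2016), 2593--2604.

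\end{thebibliography}

\end{document}
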